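# Ascent of the Golod property without retractions, and Golod fibre products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta characterised the Golod property of a local ring that has two retractions onto the same subring, with kernels whose product is zero. We prove a necessary and sufficient criterion that needs no retraction and allows two different quotient rings. We deduce exact criteria for several classes of fibre products. In particular, a fibre product of regular local rings over an arbitrary common quotient is Golod, which answers a question of Gupta.

## 1. Introduction

Rings are commutative noetherian local rings, ideals are proper, and modules are finitely generated. The maximal ideal of $A$ is $\mathfrak m_A$, and the residue field is $k$. No assumption is made on characteristic or completeness.

Let $K^A$ be the Koszul complex on a minimal generating set of $\mathfrak m_A$. For an $A$-module $M$, put $H^A(M)=H(K^A\otimes_AM)$ and

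$$\kappa_M=\sum_i\dim_kH_i^A(M)\,t^i,\qquad P_M=\sum_i\dim_k\operatorname{Tor}_i^A(k,M)\,t^i,\qquad D_A=1-t(\kappa_A-1).$$

Serre's inequality says that $P_M\preceq\kappa_M/D_A$ coefficientwise [Av]. A nonzero module is *Golod* if equality holds. The ring $A$ is *Golod* if $k$ is a Golod module.

A surjection $A\to R$ is *large* if $\operatorname{Tor}^A(k,k)\to\operatorname{Tor}^R(k,k)$ is surjective [Lv]. Every retraction onto a subring is large, but a large map need not split.

### Previously known results

To my knowledge, the strongest previous ascent theorem of this kind is the following.

**Theorem (Gupta [G, Theorem 1.2]).** *Let $j\colon R\to A$ have left inverses $p,p'$ whose kernels $I,I'$ are nonzero and satisfy $II'=0$. Then $A$ is Golod if and only if $I$ is a Golod $R$-module. An $R$-module $M$ is Golod over $A$ if and only if $M$ and $I$ are Golod over $R$.*

Gupta also proved descent along large maps [G, Theorem 1.5]. Later work gives criteria for largeness [GT], Poincaré series of fibre products with large projections [FL], and applications of descent along retracts [BCD].

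For fibre products, two Golod criteria were known:

- $R\times_kS$ is Golod if and only if $R$ and $S$ are Golod (Lescot [Le1, Théorème 4.1]).
- For $I\ne0$, the ring $R\times_{R/I}R$, or any iterate of it, is Golod if and only if $I$ is a Golod $R$-module [G, Theorem 1.4].

The paper [G] ends with two questions. When is $R_1\times_TR_2$ Golod? Is it Golod whenever $R_1$ and $R_2$ are regular?

### New results

For an $A$-module $M$, define the finite-dimensional graded vector space

$$N_A(M)=\ker\Big(H(K^A\otimes_AM)\longrightarrow H\big(k\otimes_A^{\mathbf L}(K^A\otimes_AM)\big)\Big).$$

A nonzero module $M$ is Golod exactly when $A$ is Golod and $N_A(M)=0$ (Lemma 2).

Let $I,J$ be ideals of $A$ with $IJ=0$, so that $I$ is a module over $S=A/J$. Choose minimal generators $x_1,\dots,x_s,y_1,\dots,y_b$ of $\mathfrak m_A$ such that the $y_l$ lie in $J$ and the $x_l$ map to minimal generators of $\mathfrak m_S$. Let $Y_l\in K^A_1$ be the basis element with $\partial Y_l=y_l$. Since $y_lI=0$, there is a map

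$$\theta\colon H_i^S(I)\longrightarrow H_{i+b}(K^A),\qquad [z]\longmapsto[Y_1\cdots Y_b\,z].$$

**Theorem A.** *Let $I,J$ be ideals of $A$ with $IJ=0$. Put $R=A/I$ and $S=A/J$, and assume that $A\to R$ is large.*

1. *If $R$ is Golod and $\theta(N_S(I))=0$, then $A$ is Golod. In particular, if $N_S(I)=0$ (for example, if $I$ is a Golod $S$-module), then $A$ is Golod if and only if $R$ is Golod.*
2. *If $A\to S$ is also large, then*
$$A\text{ is Golod}\iff R\text{ is Golod and }\theta(N_S(I))=0.$$
3. *Suppose that $I\neq0$ and that $A\to R$ has a ring section $j$ for which $R\xrightarrow{j}A\to S$ is large. Then $A$ is Golod if and only if $R$ is Golod and $I$ is a Golod $S$-module.*
4. *An $R$-module is Golod over $A$ if and only if it is Golod over $R$ and the ring $A$ is Golod.*

Gupta's theorem is the case of (3) and (4) in which $R\to S$ is an isomorphism. Part (1) needs no splitting and imposes no condition on the map $A\to S$. Part (2) allows $J=0$, so it gives a criterion for every large map, and hence for every algebra retract. The condition on $\theta$ in (2) cannot be replaced by Golodness of $I$ (Example 1).

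**Theorem B.** *Let $R\to T\leftarrow S$ be surjections. Put $A=R\times_TS$ and $I=\ker(S\to T)$.*

1. *Suppose that $S\to T$ is large and $N_S(I)=0$. Then, with no condition on $R\to T$, the ring $A$ is Golod if and only if $R$ is Golod.*
2. *Suppose that $R\to T$ and $S\to T$ are large. Then $A$ is Golod if and only if $R$ and $S$ are Golod and the natural map*
$$\mu\colon H^A(\mathfrak m_R)\oplus H^A(\mathfrak m_S)\longrightarrow H^A(\mathfrak m_T)$$
*is surjective. The "if" direction holds without largeness.*
3. *Suppose that $I\ne0$ and that $R\to T$ lifts to a large map $R\to S$. Then $A$ is Golod if and only if $R$ is Golod and $I$ is a Golod $S$-module.*

**Theorem C.**

1. *If $IJ=0$ and $A/I$, $A/J$ are regular, then $A$ is Golod. In particular, a fibre product of two regular local rings over any common quotient is Golod.*
2. *Let $R_i\to Q_i\to T$ be surjections with $Q_i$ regular, for $1\le i\le n$. Then $R_1\times_T\cdots\times_TR_n$ is Golod if and only if every $R_i$ is Golod.*

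Theorem C(1) answers Gupta's second question. It also shows that if $Q/\mathfrak p$ and $Q/\mathfrak q$ are regular, then $Q/\mathfrak a$ is Golod whenever $\mathfrak{pq}\subseteq\mathfrak a\subseteq\mathfrak p\cap\mathfrak q$. Thus a union of two smooth subvarieties has Golod local rings, however they meet. This fails for three (Example 3). Lescot's theorem is the case $Q_i=T=k$ of Theorem C(2).

Theorems B and C answer Gupta's first question under the stated hypotheses. We do not claim a criterion for arbitrary pairs of surjections; such a criterion would have to cover every ring whose zero ideal is reducible. Section 6 gives an application to Stanley–Reisner rings.

**Sources of the method.** Inert modules and their numerical behaviour under change of rings are due to Lescot [Le2]. The interpretation by formality in Lemma 1 is due to Kobayashi and Mifune [KM]. Multiplication by $Y_1\cdots Y_b$ occurs in Gupta's proof. Theorem A(4) also follows from Levin's formula for Poincaré series and Gupta's descent theorem. I claim novelty for the criteria for rings to be Golod, not for the preliminary lemmas or the auxiliary largeness statements.

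## 2. Preliminaries

We use two published results.

**(L)** (Levin [Lv, Theorem 1.1].) *A surjection $A\to A/I$ is large if and only if $\operatorname{Tor}^A(k,A/I)\to\operatorname{Tor}^A(k,k)$ is injective.*

By dimension shifting, this is equivalent to injectivity of $\operatorname{Tor}^A(k,I)\to\operatorname{Tor}^A(k,\mathfrak m_A)$. Dually, it is equivalent to surjectivity of $\operatorname{Ext}_A(\mathfrak m_A,k)\to\operatorname{Ext}_A(I,k)$.

**(D)** (Gupta [G, Theorem 1.5], applied to $k$.) *If $A\to R$ is large and $A$ is Golod, then $R$ is Golod.*

Composites of large maps are large. Any surjection onto a regular ring $Q$ is large, because the algebra $\operatorname{Tor}^Q(k,k)$ is generated by $\operatorname{Tor}_1^Q(k,k)=\mathfrak m_Q/\mathfrak m_Q^2$.

For a bounded complex $X$ of $A$-modules, put

$$\rho_A(X)=\ker\big(H(X)\to H(k\otimes_A^{\mathbf L}X)\big),$$

so that $N_A(M)=\rho_A(K^A\otimes_AM)$. The construction $\rho_A$ is functorial in the derived category $\mathsf D(A)$, and it commutes with shifts and finite direct sums. By adjunction,

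$$\operatorname{Ext}_A^i(X,k)=\operatorname{Hom}_{\mathsf D(A)}(X,\Sigma^ik)\cong\operatorname{Hom}_k\big(H_i(k\otimes_A^{\mathbf L}X),k\big).\tag{2.1}$$

Hence

$$\rho_A(X)_i=\bigcap_{\alpha\in\operatorname{Ext}^i_A(X,k)}\ker H_i(\alpha).\tag{2.2}$$

Write $\mathcal T_A(M)=H(k\otimes_A^{\mathbf L}(K^A\otimes_AM))$, and let $\varepsilon_M\colon H^A(M)\to\mathcal T_A(M)$ be the natural map. Its kernel is $N_A(M)$. Since $K^A\otimes_Ak$ has zero differential, a free resolution of $M$ gives a natural isomorphism

$$\mathcal T_A(M)\cong(K^A\otimes_Ak)\otimes_k\operatorname{Tor}^A(k,M).\tag{2.3}$$

Thus, for a map of modules $f$, the map $\mathcal T_A(f)$ is injective if and only if $\operatorname{Tor}^A(k,f)$ is injective.

Contraction against the dual of a basis element of $K_1^A$ is $A$-linear and anticommutes with the differential. These *contractions* therefore act on $H^A(M)$, naturally in $M$. They preserve $N_A(M)$ and commute up to sign with connecting maps.

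In the rest of this section, $e=\operatorname{edim}A$, $K=K^A$ and $\mathfrak m=\mathfrak m_A$.

**Lemma 1** (cf. [Le2], [KM]). *One has $(1+t)^eP_M\preceq\kappa_MP_k$, and the following conditions are equivalent:*

1. *$N_A(M)=0$;*
2. *$K\otimes_AM$ is isomorphic in $\mathsf D(A)$ to a direct sum of shifts of $k$;*
3. *$(1+t)^eP_M=\kappa_MP_k$.*

Such a module is called *inert*. By (3), every module over a regular ring is inert.

*Proof.* The ideal $\mathfrak m$ kills $H^A(M)$. So the inequality follows from (2.3) and the spectral sequence
$$E^2_{p,q}=\operatorname{Tor}_p^A(k,H^A_q(M))\Longrightarrow\mathcal T_A(M)_{p+q}.$$
If (3) holds, the spectral sequence degenerates. Its edge map $\varepsilon_M$ is then injective, which is (1).

Assume (1). By (2.2), there are morphisms $\alpha_l\colon K\otimes_AM\to\Sigma^{i_l}k$ such that the linear forms $H(\alpha_l)$ are a basis of the dual of $H^A(M)$. Together they define an isomorphism $K\otimes_AM\to\bigoplus_l\Sigma^{i_l}k$ in $\mathsf D(A)$. This is (2).

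Finally, (2) implies (3) by (2.3). ∎

**Lemma 2.**

1. *$A$ is Golod if and only if $N_A(\mathfrak m)=0$.*
2. *A nonzero module $M$ is Golod if and only if $A$ is Golod and $N_A(M)=0$.*
3. *The map $H^A(\mathfrak m)\to H(K)$ is injective on $N_A(\mathfrak m)$.*

*Proof.* Cycles of degree one in $K$ lie in $\mathfrak mK$, because the generators of $\mathfrak m$ are minimal. Applying contractions shows that the same holds in every positive degree. Hence $0\to\mathfrak m\to A\to k\to0$ gives exact sequences
$$0\to K_{i+1}\otimes_Ak\xrightarrow{\ \delta\ }H_i^A(\mathfrak m)\longrightarrow H_i(K).$$
The last map is surjective for $i\geq1$ and zero for $i=0$.

(1) These sequences give $t\kappa_{\mathfrak m}=(1+t)^e-D_A$. Also $tP_{\mathfrak m}=P_k-1$. By Lemma 1, the vanishing of $N_A(\mathfrak m)$ is equivalent to
$$(1+t)^e(P_k-1)=\big((1+t)^e-D_A\big)P_k.$$
This says that $D_AP_k=(1+t)^e$, that is, that $A$ is Golod.

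(2) If $A$ is Golod, then condition (3) of Lemma 1 is the definition of a Golod module. If $M$ is Golod, then Lemma 1 and Serre's inequality give
$$\frac{(1+t)^e\kappa_M}{D_A}=(1+t)^eP_M\preceq\kappa_MP_k\preceq\frac{(1+t)^e\kappa_M}{D_A}.$$
Equality holds throughout. Since $\kappa_M\neq0$, the ring $A$ is Golod.

(3) Suppose that $\delta(w)\in N_A(\mathfrak m)$ with $0\ne w\in K_{i+1}\otimes_Ak$. A suitable product of $i$ contractions sends $w$ to a nonzero $w'\in K_1\otimes_Ak$. Then $\delta(w')$ is a nonzero element of $N_A(\mathfrak m)_0$. This is impossible, since in degree zero $\varepsilon_{\mathfrak m}$ is the identity of $\mathfrak m/\mathfrak m^2$. ∎

## 3. Change of rings

Call a surjection $A\to S$ *$n$-large* if $\operatorname{Ext}^i_A(k,k)\to\operatorname{Ext}^i_A(S,k)$ is surjective for all $i\le n$. Every surjection is $0$-large. By (L), a surjection is large if and only if it is $n$-large for all $n$. We regard morphisms in $\mathsf D(S)$ as morphisms in $\mathsf D(A)$ by restriction of scalars.

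**Lemma 3.** *Let $A\to S$ be $n$-large, and let $X$ be a complex of finitely generated $S$-modules concentrated in nonnegative degrees. For $i\leq n$, every element of $\operatorname{Ext}^i_A(X,k)$ is a sum of composites $\beta\gamma$ with $\gamma\in\operatorname{Ext}_S(X,k)$ and $\beta\in\operatorname{Ext}_A(k,k)$.*

*Proof.* We use induction on $i$, for all $X$ simultaneously. For $i<0$ the group is zero.

Let $0\le i\le n$. Replace $X$ by its minimal $S$-free resolution $F$, and consider the exact sequence of complexes
$$0\to F_0\xrightarrow{u}F\xrightarrow{v}F_{\ge1}\to0.$$
Let $\alpha\in\operatorname{Ext}_A^i(F,k)$. Since $F_0$ is $S$-free and $A\to S$ is $n$-large, we can write $\alpha u=\sum_l\beta_l\gamma_l'$ with $\beta_l\in\operatorname{Ext}_A^i(k,k)$ and $\gamma'_l\in\operatorname{Hom}_S(F_0,k)$.

Since $F$ is minimal, each $\gamma_l'$ extends to an $S$-linear chain map $\gamma_l\colon F\to k$. Then $(\alpha-\sum_l\beta_l\gamma_l)u=0$. Therefore $\alpha-\sum_l\beta_l\gamma_l=\alpha'v$ for some
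$$\alpha'\in\operatorname{Ext}_A^i(F_{\ge1},k)=\operatorname{Ext}_A^{i-1}(\Sigma^{-1}F_{\ge1},k).$$
The induction hypothesis applies to $\alpha'$, and $v$ is $S$-linear. The claim follows. ∎

For a surjection $A\to S=A/J$, choose generators $x_1,\dots,x_s,y_1,\dots,y_b$ as in the introduction. Let $\Lambda$ be the exterior algebra over $k$ on $Y_1,\dots,Y_b$. The $y_l$ act as zero on any $S$-module $M$. So, naturally in $M$,

$$K^A\otimes_AM=\bigoplus_{U\subseteq\{1,\dots,b\}}Y_U\,(K^S\otimes_SM),\qquad H^A(M)=\Lambda\otimes_kH^S(M),\tag{3.1}$$

where $Y_U=\prod_{l\in U}Y_l$ and the first formula is a direct sum of complexes.

**Lemma 4.** *For every $S$-module $M$ one has $N_A(M)\subseteq\Lambda\otimes_kN_S(M)$. Equality holds if $A\to S$ is large.*

*Proof.* Let $X=K^A\otimes_AM$, which is a complex of $S$-modules. By (3.1), $\rho_S(X)=\Lambda\otimes_kN_S(M)$. Restriction of scalars and (2.2) give $\rho_A(X)\subseteq\rho_S(X)$.

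Suppose that $A\to S$ is large. By Lemma 3, each $\alpha\in\operatorname{Ext}_A(X,k)$ is a sum of composites $\beta\gamma$ with $\gamma\in\operatorname{Ext}_S(X,k)$. Each $H(\gamma)$ kills $\rho_S(X)$, so $H(\alpha)$ does too. By (2.2), $\rho_S(X)\subseteq\rho_A(X)$. ∎

Koszul complexes on different minimal generating sets are isomorphic, so the vanishing of $N_A(M)$ does not depend on the generators. Lemmas 2(1) and 4 therefore give

$$N_A(\mathfrak m_B)=0\quad\text{for every Golod quotient ring }B\text{ of }A.\tag{3.2}$$

## 4. Proof of Theorem A

The key step is that all obstructions to the Golod property of $A$ come from $I$, once $A/I$ is Golod.

**Proposition 5.** *Let $A\to R=A/I$ be large. If $R$ is Golod, then $N_A(I)\to N_A(\mathfrak m_A)$ is surjective. Consequently, $A$ is Golod if and only if $R$ is Golod and the natural map $\iota\colon H^A(I)\to H(K^A)$ kills $N_A(I)$.*

*Proof.* Assume that $R$ is Golod. The sequence $0\to I\xrightarrow{f}\mathfrak m_A\to\mathfrak m_R\to0$ gives an exact sequence
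$$H^A(I)\xrightarrow{f_*}H^A(\mathfrak m_A)\longrightarrow H^A(\mathfrak m_R).$$
Let $z\in N_A(\mathfrak m_A)$. Its image lies in $N_A(\mathfrak m_R)$, which is zero by (3.2). So $z=f_*(w)$ for some $w\in H^A(I)$. By naturality,
$$\mathcal T_A(f)\big(\varepsilon_I(w)\big)=\varepsilon_{\mathfrak m_A}(z)=0.$$
The map $\mathcal T_A(f)$ is injective by (L) and (2.3). Hence $w\in N_A(I)$, which proves surjectivity.

By Lemma 2(3), it follows that $\iota(N_A(I))\cong N_A(\mathfrak m_A)$ when $R$ is Golod. The last assertion now follows from Lemma 2(1) and (D). ∎

**Proof of (1) and (2).** Under (3.1) we have $\theta(z)=\iota(Y_1\cdots Y_b\otimes z)$. Each $Y_U\otimes z$ is obtained, up to sign, from $Y_1\cdots Y_b\otimes z$ by contractions. Since $\iota$ commutes with contractions,
$$\theta(N_S(I))=0\iff\iota(\Lambda\otimes_kN_S(I))=0.$$
By Lemma 4, the right-hand condition implies $\iota(N_A(I))=0$, and the two conditions are equivalent if $A\to S$ is large. Proposition 5 now gives (1) and (2).

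**Proof of (3).** The surjection $\operatorname{Tor}^R(k,k)\to\operatorname{Tor}^S(k,k)$ factors through $\operatorname{Tor}^A(k,k)$. So $A\to S$ is large and (2) applies. Since $R\to S$ is surjective, we may choose $x_1,\dots,x_s$ in $j(\mathfrak m_R)$. We claim that $\theta$ is then injective.

Let $K(x;A)$ be the Koszul complex on $x_1,\dots,x_s$. Extracting the coefficient of $Y_1\cdots Y_b$ defines a chain map $K^A\to\Sigma^bK(x;A)$. The composite of $\theta$ with the induced map on homology is
$$H(K(x;A)\otimes_AI)\longrightarrow H(K(x;A)),$$
the map induced by $I\subseteq A$. We have $A=j(R)\oplus I$ as $R$-modules, and the $x_l$ lie in $j(R)$. So this composite is split injective, which proves the claim.

By (2), $A$ is Golod if and only if $R$ is Golod and $N_S(I)=0$. If $R$ is Golod, then so is $S$, by (D). Lemma 2(2) finishes the proof.

**Proof of (4).** Let $M$ be a nonzero $R$-module. By Lemma 4, $N_A(M)=0$ if and only if $N_R(M)=0$. Now apply Lemma 2(2) and (D). ∎

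## 5. Fibre products

Let $A=R\times_TS$ with both maps surjective. This is a noetherian local ring [AAM, Lemma 1.2], and both projections are surjective.

The projection $A\to S$ identifies $\ker(A\to R)$ with $I=\ker(S\to T)$. Put $J=\ker(A\to S)$. Then $IJ\subseteq I\cap J=0$, and the inclusion $I\subseteq\mathfrak m_S$ factors as

$$I\longrightarrow\mathfrak m_A\longrightarrow\mathfrak m_S.\tag{5.1}$$

**Proof of Theorem B(1).** By Theorem A(1), it suffices to show that $A\to R$ is large.

The composite $H^S(I)\to\mathcal T_S(I)\to\mathcal T_S(\mathfrak m_S)$ is injective. Indeed, the first map has kernel $N_S(I)=0$, and the second is injective by (L) and (2.3).

By (2.1), we can therefore choose morphisms $K^S\otimes_S\mathfrak m_S\to\Sigma^{i_l}k$ whose induced linear forms on $H^S(I)$ are a basis of its dual. The composite
$$K^S\otimes_SI\longrightarrow K^S\otimes_S\mathfrak m_S\longrightarrow\bigoplus_l\Sigma^{i_l}k$$
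is then an isomorphism in $\mathsf D(S)$. So its first arrow is a split monomorphism.

By (3.1), the map $K^A\otimes_AI\to K^A\otimes_A\mathfrak m_S$ is a direct sum of shifts of that arrow. It is thus a split monomorphism in $\mathsf D(S)$, and hence in $\mathsf D(A)$. By (5.1), the map $K^A\otimes_AI\to K^A\otimes_A\mathfrak m_A$ is also a split monomorphism in $\mathsf D(A)$.

Therefore $\mathcal T_A(I)\to\mathcal T_A(\mathfrak m_A)$ is injective. By (2.3) and (L), $A\to R$ is large. ∎

**Proof of Theorem B(2).** Consider the exact sequence

$$0\to\mathfrak m_A\xrightarrow{\ g\ }\mathfrak m_R\oplus\mathfrak m_S\to\mathfrak m_T\to0.\tag{5.2}$$

By its long exact sequence in Koszul homology, $\mu$ is surjective if and only if $H^A(g)$ is injective.

Suppose that $R$ and $S$ are Golod and $H^A(g)$ is injective. Then $N_A(\mathfrak m_A)$ embeds in $N_A(\mathfrak m_R)\oplus N_A(\mathfrak m_S)$, which is zero by (3.2). So $A$ is Golod. This argument did not use largeness.

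For the converse, assume that $R\to T$ and $S\to T$ are large. We first show, by induction on $n$, that both projections are $n$-large. This is clear for $n=0$. Suppose that it holds for $n$.

By (L), the map $\operatorname{Ext}_S(\mathfrak m_S,k)\to\operatorname{Ext}_S(I,k)$ is surjective. Lemma 3 then shows that $\operatorname{Ext}^i_A(\mathfrak m_S,k)\to\operatorname{Ext}^i_A(I,k)$ is surjective for $i\le n$. By (5.1), so is $\operatorname{Ext}^i_A(\mathfrak m_A,k)\to\operatorname{Ext}^i_A(I,k)$. For $i\ge0$, this last map is identified with
$$\operatorname{Ext}^{i+1}_A(k,k)\longrightarrow\operatorname{Ext}^{i+1}_A(R,k).$$
Thus $A\to R$ is $(n+1)$-large, and by symmetry so is $A\to S$. Hence both projections are large, and so is $A\to T$.

By (L) and the long exact sequence of Tor, $\operatorname{Tor}^A(k,\mathfrak m_A)\to\operatorname{Tor}^A(k,\mathfrak m_T)$ is surjective. This map factors through $\operatorname{Tor}^A(k,\mathfrak m_R)$. So the second map in (5.2) is surjective on Tor, and $\operatorname{Tor}^A(k,g)$ is injective. By (2.3), $\mathcal T_A(g)$ is injective.

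Now let $A$ be Golod. Then $R$ and $S$ are Golod by (D), and $\varepsilon_{\mathfrak m_A}$ is injective by Lemma 2(1). The identity
$$\varepsilon_{\mathfrak m_R\oplus\mathfrak m_S}\circ H^A(g)=\mathcal T_A(g)\circ\varepsilon_{\mathfrak m_A}$$
shows that $H^A(g)$ is injective. ∎

**Proof of Theorem B(3).** Let $f\colon R\to S$ be the large lift. Then $j(r)=(r,f(r))$ is a ring section of $A\to R$, and its composite with $A\to S$ is $f$. Apply Theorem A(3). ∎

**Proof of Theorem C(1).** The ring $A/I$ is regular, so it is Golod and $A\to A/I$ is large. The ring $S=A/J$ is regular, so $N_S(I)=0$. By Theorem A(1), $A$ is Golod. ∎

**Proof of Theorem C(2).** *Step 1: if $Q$ is regular and $R\to Q\leftarrow S$ are surjections, then $A=R\times_QS$ is Golod if and only if $R$ and $S$ are Golod.*

Both maps to $Q$ are large. By Theorem B(2), it suffices to show that $\mu$ is surjective. Since $Q$ is regular, $H^Q(Q)=k$ embeds in $H^Q(k)$. By (3.1), the map $H^A(Q)\to H^A(k)$ is injective. So the connecting map $H^A_{i+1}(k)\to H^A_i(\mathfrak m_Q)$ is surjective. By naturality it factors through $H_i^A(\mathfrak m_R)$. Hence $\mu$ is surjective.

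*Step 2: the case $n=2$.* There are isomorphisms
$$R_1\times_TR_2\cong R_1\times_{Q_1}(Q_1\times_TR_2),\qquad Q_1\times_TR_2\cong(Q_1\times_TQ_2)\times_{Q_2}R_2,$$
in which all structure maps are surjective. By Step 1, applied twice, $R_1\times_TR_2$ is Golod if and only if $R_1$, $R_2$ and $Q_1\times_TQ_2$ are Golod. The last ring is Golod by Theorem C(1).

*Step 3: general $n$.* The map $R_1\times_T\cdots\times_TR_{n-1}\to T$ factors through a surjection onto $Q_1$. So Step 2 and induction on $n$ complete the proof. ∎

## 6. Gluing simplicial complexes

A finite simplicial complex $\Delta$ is *Golod over $k$* if its Stanley–Reisner ring $k[\Delta]$, localised at the irrelevant ideal, is Golod. Write $\Delta_W$ for the subcomplex induced on a set $W$ of vertices. Gluing along a simplex is treated in [Li, Proposition 3.1]. Theorem B(2) gives an exact criterion for gluing along any induced subcomplex, in terms of ordinary homology alone.

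**Corollary D.** *Let $\Delta$ have vertex set $V=V_1\cup V_2$, and suppose that $\Delta=\Delta_{V_1}\cup\Delta_{V_2}$. Put $V_0=V_1\cap V_2$. Then $\Delta$ is Golod over $k$ if and only if $\Delta_{V_1}$ and $\Delta_{V_2}$ are Golod over $k$ and, for every $W\subseteq V$, the map on unreduced homology*
$$H_*(\Delta_{W\cap V_0};k)\longrightarrow H_*(\Delta_{W\cap V_1};k)\oplus H_*(\Delta_{W\cap V_2};k)$$
*is injective.*

*Proof.* Put $B_j=k[\Delta_{V_j}]$, with irrelevant ideal $\mathfrak m_j$. Then $k[\Delta]=B_1\times_{B_0}B_2$, and both maps to $B_0$ are retractions. So Theorem B(2) applies after localisation, which does not change Koszul homology.

Let $K$ be the Koszul complex of $k[\Delta]$ on the variables $x_v$, with exterior generators $E_v$. By Hochster's formula [BH, §5.5], $H(K\otimes B_j)$ is concentrated in squarefree multidegrees. The same holds for $K\otimes k$, and hence for $H(K\otimes\mathfrak m_j)$.

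In the squarefree multidegree $W$, the complex $K\otimes\mathfrak m_j$ has basis $x_\sigma E_{W\setminus\sigma}$, where $\sigma$ runs over the nonempty faces of $\Delta_{W\cap V_j}$. After sign changes depending only on $\sigma$ and $W$, it is the unreduced cochain complex of $\Delta_{W\cap V_j}$. Thus
$$H_i(K\otimes\mathfrak m_j)_W\cong H^{|W|-i-1}(\Delta_{W\cap V_j};k),$$
compatibly with restriction. So $\mu$ is the direct sum of the duals of the maps in the statement. ∎

## 7. Sharpness

**Example 1: the condition on $\theta$ cannot be replaced by Golodness of $I$.** Let
$$A=k[[x,y,z,w]]/(z^2,zw,w^2,xy,xz,yw),\qquad I=(x),\quad J=(y).$$
Then $IJ=0$, and both $A\to A/I$ and $A\to A/J$ are retractions. We show that $A$ is Golod, although $I$ is not Golod over $A/J$ and $J$ is not Golod over $A/I$.

Consider the retractions
$$A\to A/(z)\to A/(z,w)=k[[x,y]]/(xy).$$
The first kernel is killed by $(x,z,w)$, and the second by $(y,w)$. So they are modules over the regular quotients $k[[y]]$ and $k[[x]]$, respectively. The ring $k[[x,y]]/(xy)$ is Golod. Two applications of Theorem A(1) show that $A$ is Golod.

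Over $S=A/J$, the module $I$ is isomorphic to the retract $B=S/(z)=k[[x,w]]/(w^2)$. If $I$ were Golod over $S$, then $B$ would be a Golod module over itself, by Theorem A(4). This would mean $\kappa_B=D_B$, hence $\kappa_B=1$. But $\kappa_B=1+t$. The assertion about $J$ follows by symmetry.

The next two examples use two standard facts. Over a Golod ring, $H_{\ge1}(K)$ has trivial products [Av, §5.2]. Over a complete intersection, $H(K)$ is the exterior algebra on $H_1(K)$ [BH, Theorem 2.3.11].

**Example 2: largeness cannot be omitted, even for fibre products.** Let $\mathfrak n=(a,b,c,d)$ and
$$A=k[a,b,c,d]/\big((ac,bd)+\mathfrak n^3\big),\qquad I=(ab),\quad J=(cd).$$
Then $I\cap J=0$ and $I\cong J\cong k$.

The ideals $(ab,ac,bd)$ and $(cd,ac,bd)$ have linear quotients. So the ideals defining $A/I$ and $A/J$ are componentwise linear, and such ideals define Golod rings [HRW, Theorem 4]. Thus $A/I$ and $A/J$ are Golod, $I$ is Golod over $A/J$, and $J$ is Golod over $A/I$.

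However, $A$ agrees in degrees at most $2$ with the complete intersection $k[a,b,c,d]/(ac,bd)$. So the two rings have the same Koszul differential $K_3\to K_2$ in internal degree $4$. The product of the cycles $aE_c$ and $bE_d$ is therefore not a boundary over $A$. Hence $A$ is not Golod.

**Example 3: a union of three smooth subvarieties need not be Golod.** Let $k$ contain distinct elements $\lambda_1,\lambda_2,\lambda_3$. Grade $Q=k[a,b,c,x,y,z]$ by giving $a,b,c$ degree $1$ and $x,y,z$ degree $2$. Put
$$\mathfrak a=\bigcap_{i=1}^3(x-\lambda_ibc,\ y-\lambda_iac,\ z-\lambda_iab),\qquad\mathfrak c=(ax-by,\ by-cz)\subseteq\mathfrak a.$$
Each of the three components of $V(\mathfrak a)$ is a graph over $\mathbb A^3$, hence smooth.

The ring $Q/\mathfrak c$ is a complete intersection of dimension $4$. Killing any one of $a,b,c$ lowers its dimension, so $abc$ is a nonzerodivisor on it. After inverting $abc$, one sees that $\mathfrak c$ is the kernel of
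$$\varphi\colon Q\to k[a,b,c,s],\qquad(x,y,z)\mapsto(sbc,\ sac,\ sab).$$

If $f\in\mathfrak a$ has degree at most $5$, then $\varphi(f)$ has degree at most $2$ in $s$ and vanishes at $s=\lambda_1,\lambda_2,\lambda_3$. Hence $\varphi(f)=0$ and $f\in\mathfrak c$. So $Q/\mathfrak a$ and $Q/\mathfrak c$ agree in degrees at most $5$. In particular, both have embedding dimension $6$, and their Koszul differentials $K_3\to K_2$ agree in internal degree $6$.

The product of the cycles $aE_x-bE_y$ and $bE_y-cE_z$ has internal degree $6$ and is not a boundary over $Q/\mathfrak c$. It is therefore not a boundary over $Q/\mathfrak a$. So the local ring of $Q/\mathfrak a$ at the origin is not Golod.
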